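\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsopn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\title{Uniformization of hyperbolic curves at the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

The uniformization theorem provides a hyperbolic Riemann surface with a variation of Hodge structure of rank two whose period map is a local isomorphism.
Shinichi Mochizuki found a $p$-adic counterpart of this fact (\cite{Mochizuki96}, \cite{Mochizuki99}).
When $p$ is odd, a general hyperbolic curve of characteristic $p$ carries, up to a twist, a $p$-divisible group of height two whose Kodaira--Spencer map is an isomorphism.
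The curve and the group lift together to the Witt vectors, and the Tate module plays the part of the Fuchsian representation.
Guitang Lan, Mao Sheng, Yanhong Yang and Kang Zuo gave a second approach in \cite{LSYZ19}, based on the inverse Cartier transform of \cite{OgusVologodsky07}.
Both constructions exclude $p = 2$ and, to our knowledge, the uniformization problem at this prime has remained open.

We show here that the theorem is false for $p = 2$, and we find what replaces it.
A curve of genus $g$ with $r$ marked points can be uniformized only if $r$ is even, and the curves that can be uniformized then depend on exactly $2g-2+r/2$ moduli instead of $3g-3+r$.
In particular, there is no type $(g,r)$ for which the general curve is uniformizable.
The obstruction is an explicit condition modulo fourth powers.
For a curve with ordinary Jacobian, it is the only one.

Let us say what we take from earlier work.
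Jie Xia proved in \cite{Xia13} that a proper curve which carries such a group lifts uniquely with it, in any characteristic, so that the whole question is one of existence.
The only examples that we knew of in characteristic two come from modular and Shimura curves and their coverings.
Our main tool is the Serre--Tate coordinate (\cite{Katz81}), in the global form used by Ching-Li Chai in \cite{Chai03}.
For odd $p$, its logarithmic differential is the form by which Irene Bouw and Stefan Wewers describe indigenous bundles in \cite{BouwWewers06}.
The local condition that we meet is an instance of the pseudo-tameness introduced by Yusuke Sugiyama and Seidai Yasuda in \cite{SugiyamaYasuda20} for a different purpose.

In section \ref{lines}, we describe ordinary $2$-divisible groups by means of what we call Serre--Tate lines.
In section \ref{obstruction}, we compute these lines modulo $8$ near a supersingular point, which gives the obstruction.
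Section \ref{moving} contains the main calculation: using a lifting of Frobenius, we find how the lines move when the Dieudonn\'e module is perturbed.
This is put to work in section \ref{existence}, where the criterion is proved (Theorem \ref{mainth}).
The moduli are counted in section \ref{moduli} (Theorem \ref{dimth}).
The last section deals with liftings, with twists, with an example, and with the contrast to odd primes.

\section*{Conventions}

We let $k$ be an algebraically closed field of characteristic $2$ and $W$ its ring of Witt vectors.
A \emph{hyperbolic curve} of type $(g,r)$ is a pair $(X,D)$ where $X$ is a smooth proper connected curve of genus $g$ over $k$ and $D$ is a set of $r$ closed points, with $2g-2+r > 0$.
For a closed point $x$, we denote by $\widehat{\mathcal O}_x$ the completed local ring and by $K_x$ its fraction field.

We write $C$ for the Cartier operator and $B = \mathrm d\mathcal O$ for the sheaf of locally exact forms, which is a line bundle on the Frobenius twist of the curve.
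We say that $X$ is \emph{ordinary} if its Jacobian is.
This means that $H^1(X,B) = 0$.
Double coverings are allowed to be disconnected.

\section{Serre--Tate lines}\label{lines}

In this section, $S$ is either an open subset of $X$ or the spectrum of a field $k((t))$.
In the second case, $D$ is to be ignored.
We denote by $\mathcal M$ the \'etale sheaf on $S$ of meromorphic functions that are invertible outside $D$, and by $\mathcal M/2^n$ its quotient by $2^n$-th powers.
Recall that $\dlog$ identifies $\mathcal M/2$ with the sheaf of forms in $\Omega^1(\log D)$ that are fixed by $C$.

\begin{dfn}
A \emph{line of level $n \geq 1$} on $S$ is a subsheaf $\mathcal Q \subset \mathcal M/2^n$ that is generated, locally for the \'etale topology, by a function $q$ such that $\dlog q$ is a basis of $\Omega^1(\log D)$.
\end{dfn}

Such a function is not a square, and therefore $\mathcal Q$ is locally free of rank one over $\mathbf Z/2^n$.
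The form $u := \dlog q$ does not depend on the generator.
It is thus defined on all of $S$, and $Cu = u$.

\begin{lem}\label{lifts}
The liftings to level $n+1$ of a line of level $n$ form a torsor under $B$.
The difference between the liftings generated by $q$ and by $qb^{2^n}$ is
$$
\mathrm d\left(\frac{\dlog b}{u}\right).
$$
In particular, liftings exist when $S$ is affine.
\end{lem}

\textbf{Proof :}
Locally, any lifting is generated by some $qb^{2^n}$, and $b$ is determined up to squares and powers of $q$.
The liftings therefore form a torsor under the sheaf of forms fixed by $C$, modulo $\mathbf F_2u$.
We have to see that $wu \mapsto \mathrm dw$ identifies this quotient with $B$.

Assume that $wu$ is fixed by $C$ and that $\mathrm dw = 0$.
Then $w = f^2$ and $fu = C(f^2u) = f^2u$, so that $w \in \mathbf F_2$.
Next, given any function $w$, we can solve
\begin{equation}\label{AS}
f^2 + f = w + C(wu)/u
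\end{equation}
locally for the \'etale topology.
The form $(w+f^2)u$ is then fixed by $C$, and it is sent to $\mathrm dw$.
$\Box$

\begin{lem}\label{small}
Let $u$ be a form on $k((t))$ that is fixed by $C$ and vanishes to order exactly $2$.
If $w \in t^3k[[t]]$, then $\mathrm dw = \mathrm d(\gamma/u)$ for some $\gamma \in t^2k[[t]]\mathrm dt$ with $C\gamma = \gamma$.
\end{lem}

\textbf{Proof :}
The form $wu$ vanishes to order at least $5$, and so $C(wu)$ vanishes to order at least $2$.
Thus, equation (\ref{AS}) has a solution $f \in k[[t]]$ and we take $\gamma = (w+f^2)u$.
$\Box$

Lines come from $2$-divisible groups in the following way.
If $q$ is an invertible function, we denote by $T(q)$ the $2$-divisible group of the $1$-motive $\mathbf Z \to \mathbf G_m$, $1 \mapsto q$.
It is an extension of $\mathbf Q_2/\mathbf Z_2$ by $\mu_{2^\infty}$.
More generally, an ordinary $2$-divisible group $G$ of height $2$ and dimension $1$ on $S \setminus D$ is an extension
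$$
0 \to \mathcal T' \otimes \mu_{2^\infty} \to G \to \mathcal T \otimes \mathbf Q_2/\mathbf Z_2 \to 0
$$
where $\mathcal T$ and $\mathcal T'$ are $\mathbf Z_2$-local systems of rank one.
On a reduced scheme of characteristic $2$, an extension of $\mathbf Z/2^n$ by $\mu_{2^n}$ has no nontrivial automorphism.
By Kummer theory, those extensions that are killed by $2^n$ are classified by the sections of the \'etale sheaf $\mathbf G_m/2^n$.
It follows by \'etale descent that giving $G$ is the same thing as giving $\mathcal T$, $\mathcal T'$ and a compatible family of maps
$$
\kappa_n : (\mathcal T \otimes \mathcal T'^{-1})/2^n \to \mathbf G_m/2^n.
$$
These are the global Serre--Tate coordinates of $G$.
We will denote by $\mathcal Q_n(G)$ the image of $\kappa_n$.
When it is a line, we call it the \emph{Serre--Tate line} of level $n$ of $G$.

\begin{dfn}\label{unif}
A \emph{uniformizing group} on $(X,D)$ is a $2$-divisible group $G$ of height $2$ and dimension $1$ on $X \setminus D$ such that
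\begin{enumerate}
\item for each closed point $x \notin D$, the restriction of $G$ to $\widehat{\mathcal O}_x$ is the universal deformation of $G_x$ in characteristic $2$,
\item for each $x \in D$, the restriction of $G$ to $K_x$ is isomorphic to $T(t)$ for some uniformizer $t$.
\end{enumerate}
The curve $(X,D)$ is \emph{uniformizable} if it carries such a group.
\end{dfn}

The first condition says that the Kodaira--Spencer map of $G$ is an isomorphism (\cite{Illusie85}).
One may also allow $G$ to exist only up to a twist: see section \ref{twists}.

\begin{lem}\label{versal}
Let $U \subset X$ be open and let $G$ be an ordinary group on $U \setminus D$ as above.
Then $G$ satisfies the conditions of Definition \ref{unif} at all points of $U$ if and only if $\mathcal T$ and $\mathcal T'$ are unramified along $D \cap U$ and each $\mathcal Q_n(G)$ extends to a line on $U$.
\end{lem}

\textbf{Proof :}
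At a point $x \notin D$ with maximal ideal $\mathfrak m \subset \widehat{\mathcal O}_x$, we have $G \simeq T(q)$ over $\widehat{\mathcal O}_x$ with $q \in 1 + \mathfrak m$.
By Serre--Tate theory, this deformation is universal if and only if $q-1$ is a uniformizer, that is, if and only if $\dlog q$ does not vanish at $x$.

At a point $x \in D$, both conditions imply that $\mathcal T$ and $\mathcal T'$ are trivial over $K_x$.
The class of $G$ then lies in
$$
\varprojlim K_x^\times/2^n = t^{\mathbf Z_2} \times (1 + \mathfrak m),
$$
and it is well defined up to the action of $\mathbf Z_2^\times$.
Both conditions say that its valuation is a unit of $\mathbf Z_2$.
$\Box$

\section{The obstruction modulo $4$}\label{obstruction}

Every odd square is congruent to $1$ modulo $8$.
For this reason, the Serre--Tate lines of level at most $3$ have no monodromy around a supersingular point, and we can compute them.

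\begin{prop}\label{deuring}
Let $G$ be the universal deformation, over $k[[z]]$, of the supersingular $2$-divisible group of height $2$ and dimension $1$.
Then $G$ is ordinary over $k((z))$, and there exists a uniformizer $\tau$ such that $\mathcal Q_3(G)$ is generated by
$$
\tau^4(1+\tau^3).
$$
\end{prop}

\textbf{Proof :}
The supersingular group is unique over $k$, and its universal deformation is unique up to a change of coordinate.
It is therefore sufficient to treat one example.
We use Deuring's family of elliptic curves
$$
E : y^2 + zxy + y = x^3, \qquad \Delta = 1 + z^3, \qquad j = \frac{z^{12}}{1+z^3}
$$
over the projective line.
It has multiplicative reduction at $z^3 = 1$ and at $z = \infty$, and good reduction elsewhere.
Its Hasse invariant is $z$.
Since this has a simple zero at the origin, $E[2^\infty]$ is a universal deformation there (\cite{LubinTate66}).

Let $V$ be the complement of the origin and of the four cusps.
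Over $V$, the Weil pairing identifies $\mathcal T'$ with $\mathcal T^{-1}$.
The sheaf $\mathcal T^{\otimes 2}/8$ has a canonical generator, namely the square of any local generator of $\mathcal T/8$.
Its image under $\kappa_3$ is the class of an invertible function $q$ on $V$, because $\Pic V = 0$.
Near a cusp, $E$ is a Tate curve, and this class is that of the Tate parameter if the sign of the Weil pairing is suitably chosen once and for all.
The Tate parameter has the same valuation as $1/j$.
It follows that the order of $qj$ is divisible by $8$ at every point other than the origin, and hence at the origin too.
Thus $qj$ is an eighth power, and $q$ has the same class as $z^4(1+z^3)$.
$\Box$

\begin{dfn}
A \emph{Serre--Tate structure modulo $4$} on $(X,D)$ is a finite set of closed points $Z \subset X \setminus D$, together with a line $\mathcal Q$ of level $2$ on $X \setminus Z$, such that for each $z \in Z$ the restriction of $\mathcal Q$ to $K_z$ is generated by $1 + \tau^3$ for some uniformizer $\tau$.
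\end{dfn}

\begin{cor}\label{necessary}
A uniformizable curve has a Serre--Tate structure modulo $4$.
\end{cor}

\textbf{Proof :}
Take for $Z$ the supersingular locus of a uniformizing group $G$ and for $\mathcal Q$ the extension of $\mathcal Q_2(G)$ across $D$.
Then apply Lemma \ref{versal} and Proposition \ref{deuring}.
$\Box$

For any such structure, the divisor of $u$ is $2Z - D$.
Therefore, $r$ is even and $Z$ has
$$
s := g - 1 + r/2 > 0
$$
elements.
In particular, $X \setminus Z$ is affine.
The definition can be made more concrete.

\begin{lem}\label{concrete}
The curve $(X,D)$ has a Serre--Tate structure modulo $4$ if and only if there exist an \'etale double covering $\pi : \widetilde X \to X$, with involution $\iota$, and a generically invertible rational function $q$ on $\widetilde X$ such that
\begin{enumerate}
\item $q \cdot \iota^*q$ is a fourth power,
\item $q$ has odd order at the points above $D$,
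\item at any other point, $q$ is the product of a fourth power and of $1 + \tau$ or $1 + \tau^3$, for some formal uniformizer $\tau$.
\end{enumerate}
\end{lem}

\textbf{Proof :}
The generators of $\mathcal Q$ form a torsor under $(\mathbf Z/4)^\times = \{\pm 1\}$ on $X \setminus Z$.
It is trivial over each $K_z$, and so it extends to an \'etale double covering of $X$.
By Hilbert 90, the tautological generator is generically the class of a rational function $q$, which has the stated properties.
Conversely, $\dlog q$ descends to $X$.
Outside its set of zeros $Z$, the function $q$ generates a line of level $2$ on $\widetilde X$.
This line is stable under $\iota$ and therefore descends as well.
$\Box$

\textbf{Warning} : The condition at $Z$ cannot be read from the order of $u$.
The function $1 + c\tau^2 + \tau^3$ has a logarithmic differential with a double zero whatever $c \in k$ is, and we are asking that $c = 0$.
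In the language of \cite{SugiyamaYasuda20}, this says that $q$ is pseudo-tame there.

\section{Moving the universal deformation}\label{moving}

In order to prove a converse, we will glue an ordinary group on $X \setminus Z$ to universal deformations at the points of $Z$.
We need to know how much freedom there is in the Serre--Tate lines of these deformations.

We endow $\mathcal R := W[[t]]$ with the lifting of Frobenius $\sigma$ given by $t \mapsto t^2$ and with the derivation $\partial = t\,\mathrm d/\mathrm dt$.
We have $\partial\sigma = 2\sigma\partial$.
By \cite{deJong95}, Main Theorem 1, the contravariant Dieudonn\'e functor is an antiequivalence between $2$-divisible groups over $k[[t]]$ and Dieudonn\'e modules.
The latter are finite free $\mathcal R$-modules $M$ with a topologically quasi-nilpotent connection and horizontal maps $F : \sigma^*M \to M$ and $V : M \to \sigma^*M$ whose composites are equal to $2$.
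We will also see $F$ as a $\sigma$-linear endomorphism, and we write $\nabla$ for the action of $\partial$.
Horizontality then reads $\nabla F = 2F\nabla$.

For $a \in \mathcal R$ with $a \equiv t \bmod 2$, we let $M_a$ be the free module on $e_1, e_2$ with
$$
Fe_1 = ae_1 + e_2, \qquad Fe_2 = -2e_1.
$$

\begin{lem}\label{module}
There is a unique connection that turns $M_a$ into a Dieudonn\'e module.
The matrix $N$ of $\nabla$ has entries in $t\mathcal R$, and its class modulo $2^n$ depends only on that of $a$.
The corresponding group $G_a$ is a universal deformation of the supersingular group.
\end{lem}

\textbf{Proof :}
Let $A$ be the matrix of $F$.
Its determinant is $2$, and so $V = 2A^{-1}$ is integral.
Horizontality means that $\partial A + NA = 2A\sigma(N)$, or equivalently
$$
N = -\begin{pmatrix} 0 & \partial a \\ 0 & 0 \end{pmatrix} + A\,\sigma(N)\,(2A^{-1}).
$$
The right hand side is a $t$-adic contraction of the set of matrices with entries in $t\mathcal R$, and the same is true modulo $2^n$.
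This gives the assertions on $N$.
Modulo $2$, the module $M_a$ is an extension of the image of $V$ by the image of $F$.
Both are subquotients of a Frobenius pull-back and have zero $2$-curvature.
The connection is therefore topologically quasi-nilpotent.

Finally, $F$ is nilpotent modulo $(2,t)$, so that the special fiber is supersingular.
The Hodge filtration is generated by $e_2$ and the Kodaira--Spencer map is given by $N_{12}/t$.
This is a unit because $N_{12} \equiv -\partial a \bmod t^2$.
$\Box$

Let $L$ be a separable closure of $k((t))$.
We denote by $\mathcal E$ the $2$-adic completion of $\mathcal R[1/t]$, and by $\mathcal E^{\mathrm s}$ the completion of its maximal unramified extension, whose residue field is $L$.
Both $\sigma$ and $\partial$ extend to $\mathcal E^{\mathrm s}$, and the fixed ring of $\sigma$ is $\mathbf Z_2$.
Since $t$ is a $2$-basis of $L$, we may define an additive endomorphism $\psi$ of $\mathcal E^{\mathrm s}$ by
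$$
\psi\big(\sigma(y_0) + t\sigma(y_1)\big) = y_0.
$$
We have $\psi\sigma = \mathrm{Id}$ and $\psi\partial = 2\partial\psi$.
Modulo $2$, the map $\psi$ is the Cartier operator written in the basis $\mathrm dt/t$.

\begin{lem}\label{theta}
For $q \in L^\times$ with lifting $\tilde q \in \mathcal E^{\mathrm s}$, the limit
$$
\Theta(q) := \lim_{i \to \infty} \psi^i(\partial\tilde q/\tilde q)
$$
exists and does not depend on the lifting.
The map $\Theta$ is a homomorphism.
If $\Theta(q) \equiv 2^my \bmod 2^{m+1}$ with $y \in L$, then $q = b^{2^m}$ with $\dlog b = y\,\mathrm dt/t$.
\end{lem}

\textbf{Proof :}
Set $\ell = \partial\tilde q/\tilde q$ and write $\sigma(\tilde q) = \tilde q^2(1+2h)$.
Since $\log(1+2h)$ is divisible by $2$, we get $\sigma(\ell) - \ell \in \partial\mathcal E^{\mathrm s}$, and hence $\psi^i(\ell) - \psi^{i+1}(\ell) \in 2^{i+1}\mathcal E^{\mathrm s}$.
Thus the limit exists and is congruent to $\ell$ modulo $2$.
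Another lifting changes $\ell$ by an element of $\partial\mathcal E^{\mathrm s}$, on which $\psi^i$ tends to zero.
Additivity is clear.
The last assertion follows by induction on $m$, because $\dlog q = 0$ only when $q$ is a square.
$\Box$

We will use the classical formula for the connection on the Dieudonn\'e module of $T(q)$ (see \cite{deJong95}, section 4.3, and compare \cite{Katz81}).
If $f_0$ is the canonical generator of the module of $\mathbf Q_2/\mathbf Z_2$ and $f_1$ is a suitable lifting of the canonical generator of the module of $\mu_{2^\infty}$, then $\nabla f_1 = \pm(\partial\tilde q/\tilde q)f_0$.
Another choice of $f_1$ changes the coefficient by an element of $\partial\mathcal E^{\mathrm s}$.
Now, any extension $G$ of $\mathbf Q_2/\mathbf Z_2$ by $\mu_{2^\infty}$ over $L$ agrees with some $T(q)$ on $2^m$-torsion, and hence on Dieudonn\'e modules modulo $2^m$.
We conclude that, if $\nabla f_1 = \eta f_0$ in the module of $G$, then
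\begin{equation}\label{dictionary}
\mathcal Q_m(G) \textrm{ is generated by some } q \textrm{ with } \Theta(q) \equiv \lim_{i \to \infty} \psi^i(\eta) \mod 2^m.
\end{equation}

Let us apply this to $G_a$.
By $2$-adic iteration, there is a unique $\lambda \in \mathcal E^\times$ with $\lambda = a - 2/\sigma(\lambda)$.
We choose $\rho \in (\mathcal E^{\mathrm s})^\times$ such that $\sigma(\rho) = \lambda\rho$.
It is unique up to $\mathbf Z_2^\times$, and we have $\lambda \equiv \rho \equiv t \bmod 2$.
We set
$$
x := \lambda\rho^2, \qquad \eta := \rho^2N_{12}, \qquad \theta := \eta + 2\partial\psi(x) + 4\partial\psi^2(x) + 8\partial\psi^3(x) + \cdots.
$$

\begin{lem}\label{formula}
We have $\eta = \sigma(\eta) + \partial x$.
For each $m$, the line $\mathcal Q_m(G_a)$ is generated over $L$ by some $q$ with $\Theta(q) \equiv \theta \bmod 2^m$.
In particular, this line depends only on $a$ modulo $2^m$, and
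$$
u = (t^2 + t^5 + t^{11} + \cdots)\,\mathrm dt = \sum_{i \geq 0} t^{3 \cdot 2^i}\,\mathrm dt/t.
$$
\end{lem}

\textbf{Proof :}
Set $f_0 = \rho^{-1}(e_1 + \lambda^{-1}e_2)$ and $f_1 = \rho e_2$.
One checks that
$$
Ff_0 = f_0, \qquad Ff_1 = 2f_1 - 2xf_0.
$$
Thus $f_0$ and $f_1$ are generators as above, for suitable trivializations of $\mathcal T$ and $\mathcal T'$.
From $\nabla f_0 = 2F\nabla f_0$, we get $\nabla f_0 = 0$.
Write $\nabla f_1 = y_0f_0 + y_1f_1$.
The identity $\nabla Ff_1 = 2F\nabla f_1$ gives first $y_1 = 2\sigma(y_1)$, so that $y_1 = 0$, and then $y_0 = \sigma(y_0) + \partial x$.
Comparing the coefficients of $e_1$ in $\nabla f_1$ shows that $y_0 = \eta$.

It follows that $\psi(\eta) = \eta + 2\partial\psi(x)$, so that $\psi^i(\eta)$ tends to $\theta$, and we can apply (\ref{dictionary}).
Modulo $2$, we have $\theta = \eta = \eta^2 + t^3$ with $\eta \in t^3k[[t]]$, which gives $u$.
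$\Box$

For $e \in \{0,1\}$, we introduce the subgroup
$$
\Lambda_e(t) := \Big\{ \mathrm dw \ :\ w = \sum_{i \geq -1} w_it^i, \quad w_{-1} = w_1^2 + e\,w_{-1}^4 \Big\} \subset \mathrm dk((t)).
$$
The condition only involves coefficients of odd index, and so it depends only on $\mathrm dw$.

\begin{prop}\label{perturb}
Let $n \geq 2$ and $\beta \in \Lambda_0(t)$.
There exists $a'' \equiv a \bmod 2^n$ such that $\mathcal Q_{n+1}(G_{a''}) = \mathcal Q_{n+1}(G_a)$ and such that the difference between $\mathcal Q_{n+2}(G_{a''})$ and $\mathcal Q_{n+2}(G_a)$, in the sense of Lemma \ref{lifts}, is $\beta$.
\end{prop}

\textbf{Proof :}
Write $\beta = \mathrm dw$ and $c = w_{-1}$, so that $w_1 = c^{1/2}$.
We modify $a$ twice, and use primes for the modified quantities.

We first take $a' = a + 2^n\tilde c$, where $\tilde c \in W$ is a lifting of $c$.
Then $\lambda' \equiv \lambda + 2^nc \bmod 2^{n+1}$.
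We can therefore choose $\rho'$ so that
$$
\rho' \equiv \rho(1 + 2^n\alpha) \mod 2^{n+1}, \qquad \alpha \in L, \quad \alpha^2 + \alpha = c/t.
$$
Since $n \geq 2$, we have $\rho'^2 \equiv \rho^2(1 + 2^{n+1}\alpha) \bmod 2^{n+2}$.
If we write $N'_{12} = N_{12} + 2^n\nu$ with $\nu \in t\mathcal R$, we obtain
$$
x' \equiv x + 2^nct^2 \mod 2^{n+1}, \qquad \eta' \equiv \eta + 2^{n+1}\alpha\eta + 2^n\rho^2\nu \mod 2^{n+2}.
$$
We now reduce the identity $\eta' - \eta = \sigma(\eta' - \eta) + \partial(x' - x)$ modulo $2^{n+1}$.
It gives $t^2\nu = (t^2\nu)^2$ in $k[[t]]$, because $\partial(ct^2) = 0$ there.
Hence $\nu = 2\nu_1$ with $\nu_1 \in t\mathcal R$.
Since $\partial\psi(ct^2) = c^{1/2}t$ modulo $2$, we find
$$
\theta' \equiv \theta + 2^{n+1}\big(\alpha\eta + c^{1/2}t + t^2\nu_1\big) \mod 2^{n+2}.
$$
By Lemmas \ref{theta} and \ref{formula}, the lines of level $n+2$ of $G_a$ and $G_{a'}$ have generators $q$ and $qb^{2^{n+1}}$ with
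\begin{equation}\label{change}
\dlog b = \alpha u + c^{1/2}\mathrm dt + \gamma, \qquad \gamma \in t^2k[[t]]\mathrm dt.
\end{equation}
The formula for $u$ shows that $C(u/t) = \mathrm dt$.
Therefore,
$$
C(\alpha u + c^{1/2}\mathrm dt) = C(\alpha^2u) + C(cu/t) = \alpha u + c^{1/2}\mathrm dt,
$$
and it follows that $\gamma$ is fixed by $C$.

Next, we take $a'' = a' + 2^{n+1}\delta$ with $\delta \in \mathcal R$.
We may choose $\rho'' \equiv \rho' \bmod 2^{n+1}$, and then $\rho''^2 \equiv \rho'^2 \bmod 2^{n+2}$.
In the same way as before, we get modulo $2^{n+2}$
$$
x'' - x' \equiv 2^{n+1}\delta t^2, \qquad \theta'' - \theta' \equiv \eta'' - \eta' \equiv 2^{n+1}y,
$$
where $y$ is the unique solution in $t^3k[[t]]$ of $y = y^2 + \partial(\delta t^2)$.
Any $y \in t^3k[[t]]$ with $\psi(y) = y$ arises in this way.
Indeed, $y + y^2$ is then a series with odd exponents only, and we let $\delta$ be a lifting of $(y+y^2)/t^2$.
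Consequently, formula (\ref{change}) holds for $G_{a''}$, and $\gamma$ may now be any form in $t^2k[[t]]\mathrm dt$ that is fixed by $C$.

Finally, we have $\mathrm d\alpha = \mathrm d(c/t)$ and $\mathrm dt/u \equiv t^{-2} + t \bmod t^4$.
The difference between the two lines is thus
$$
\mathrm d\big(c/t + c^{1/2}t + w'\big) + \mathrm d(\gamma/u)
$$
for some $w' \in t^4k[[t]]$ that does not depend on $\gamma$.
Lemma \ref{small} allows us to choose $\gamma$ so that this is equal to $\beta$.
$\Box$

Note that a change of $a$ by $2^n$ has been used to move the line by a $2^{n+1}$-th power.
It is this shift that absorbs all the obstructions of higher level.

\section{Existence of uniformizing groups}\label{existence}

The following lemma is the only place in the construction where we need the curve to be ordinary.

\begin{lem}\label{approx}
Assume that $X$ is ordinary.
Let $Z$ be a nonempty finite set of closed points, with uniformizers $t_z \in \widehat{\mathcal O}_z$, and let $e \in \{0,1\}$.
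Then the map
$$
H^0(X \setminus Z, B) \to \bigoplus_{z \in Z} \mathrm dK_z/\Lambda_e(t_z)
$$
is surjective.
\end{lem}

\textbf{Proof :}
Since $H^1(X,B) = 0$, the polar parts along $Z$ of a section of $B$ on $X \setminus Z$ can be prescribed in $\mathrm dK_z/\mathrm d\widehat{\mathcal O}_z$.
It is therefore sufficient to reach a family $(\mathrm dw_z)$ with $w_z \in \widehat{\mathcal O}_z$.
Let $b_z$ be the coefficient of $t_z$ in $w_z$.
Choose $\beta_z \in H^0(X \setminus Z, B)$ with polar part $\mathrm d(1/t_z)$ at $z$ and no other pole, and call $m_{yz}$ the constant term of $\beta_z/\mathrm dt_y$ at $y \in Z$.
Then $\mathrm dw_y + \sum_z c_z\beta_z$ belongs to $\Lambda_e(t_y)$ for all $y$ if and only if
$$
c_y + \sum_{z \in Z} m_{yz}^2c_z^2 + e\,c_y^4 = b_y^2 \qquad \textrm{for all } y \in Z.
$$
The left hand sides define an endomorphism of the algebraic group $\mathbf G_a^Z$ whose differential is the identity.
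It is therefore surjective.
$\Box$

\begin{lem}\label{eight}
Let $(Z,\mathcal Q)$ be a Serre--Tate structure modulo $4$ on $(X,D)$, with $X$ ordinary.
Then $\mathcal Q$ lifts to a line of level $3$ on $X \setminus Z$ that is generated over each $K_z$ by $\tau^4(1+\tau^3)$ for some uniformizer $\tau$.
\end{lem}

\textbf{Proof :}
At each $z \in Z$, we choose $\tau$ such that $1 + \tau^3$ generates $\mathcal Q$.
By Lemmas \ref{lifts} and \ref{approx}, there exists a lifting $\mathcal Q_3$ on $X \setminus Z$ that differs at each $z$ from the line generated by $\tau^4(1+\tau^3)$ by an element of $\Lambda_1(\tau)$.

Any element of $\Lambda_1(\tau)$ has the form $\mathrm d(\dlog b/u)$ with $b \in 1 + \tau k[[\tau]]$.
Indeed, for $b = 1 + c\tau$, the function
$$
\frac{\dlog b}{u} = \frac{c(1+\tau^3)}{\tau^2(1+c\tau)}
$$
has coefficients $w_{-1} = c^2$ and $w_1 = c + c^4$.
These are all the solutions of $w_{-1} = w_1^2 + w_{-1}^4$, and Lemma \ref{small} takes care of the higher terms.

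Thus, $\mathcal Q_3$ is generated over $K_z$ by $\tau^4(1+\tau^3)b^4 = \tau^4(1 + \tau^3 + \tau^4h)$ for some $h \in k[[\tau]]$.
We want this to be equal to $\tau'^4(1+\tau'^3)$ with $\tau' = \tau(1 + \tau Y)$.
The equation for $Y$ is
$$
Y^4 + Y + \tau Y^2 + \tau^2Y^3 + \cdots + \tau^6Y^7 = h,
$$
and it has a solution in $k[[\tau]]$ by Hensel's lemma.
$\Box$

We can now prove the criterion.

\begin{thm}\label{mainth}
Let $(X,D)$ be a hyperbolic curve over an algebraically closed field of characteristic $2$.
If $(X,D)$ is uniformizable, then it has a Serre--Tate structure modulo $4$.
The converse holds when $X$ is ordinary.
\end{thm}

\textbf{Proof :}
The first assertion is Corollary \ref{necessary}.
Let $(Z,\mathcal Q)$ be a Serre--Tate structure modulo $4$, with $X$ ordinary, and set $U = X \setminus Z$.
We let $\mathcal Q_3$ be the lifting of Lemma \ref{eight}.
Proposition \ref{deuring} applies to the group $G_a$ with $a = t$.
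We can therefore identify each $\widehat{\mathcal O}_z$ with $k[[t]]$ in such a way that $\mathcal Q_3$ restricts to $\mathcal Q_3(G_t)$.
These identifications are fixed from now on.

Assume that, for some $n \geq 2$, we have a line $\mathcal Q_{n+1}$ on $U$ and elements $a_z \in t + 2\mathcal R$ such that $\mathcal Q_{n+1}$ restricts to $\mathcal Q_{n+1}(G_{a_z})$ over $K_z$ for each $z \in Z$.
By Lemmas \ref{lifts} and \ref{approx}, it has a lifting $\mathcal Q_{n+2}$ on $U$ that differs from $\mathcal Q_{n+2}(G_{a_z})$ by an element of $\Lambda_0(t)$ at each $z$.
By Proposition \ref{perturb}, we can make these differences vanish by changing the $a_z$ by multiples of $2^n$.
The process converges.
Since $\mathcal Q_m(G_a)$ depends only on $a$ modulo $2^m$, we end up with a compatible family of lines $\mathcal Q_m$ on $U$ and with universal deformations $G_z$ over $\widehat{\mathcal O}_z$ such that
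$$
\mathcal Q_m|_{K_z} = \mathcal Q_m(G_z) \qquad \textrm{for all } m \textrm{ and all } z \in Z.
$$
The lines $\mathcal Q_m$ form a $\mathbf Z_2$-local system $\mathcal Q_\infty$ of rank one on $U$.

We also need a local system $\mathcal T$ of rank one on $U$ that restricts over each $K_z$ to the Tate module of the \'etale quotient of $G_z$.
For $\Gamma = (\mathbf Z/2^m)^\times$, we have an exact sequence
$$
0 \to H^1(X,\Gamma) \to H^1(U,\Gamma) \to \bigoplus_{z \in Z} H^1(K_z,\Gamma) \to H^2(X,\Gamma).
$$
Since $\Gamma$ is a $2$-group, Artin--Schreier theory shows that $H^1(X,\Gamma)$ is finite and that $H^2(X,\Gamma) = 0$.
The solutions modulo $2^m$ therefore form a nonempty finite set, and we obtain $\mathcal T$ in the limit.

Now, let $G_U$ be the ordinary group on $U \setminus D$ defined by $\mathcal T$, by $\mathcal T' = \mathcal T \otimes \mathcal Q_\infty^{-1}$ and by the inclusions $\kappa_m : \mathcal Q_m \to \mathbf G_m/2^m$.
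By Lemma \ref{versal}, it satisfies the conditions of Definition \ref{unif} on $U$.
Over $K_z$, the data that define $G_U$ and $G_z$ are isomorphic, and hence so are the groups.
Formal glueing of finite locally free group schemes (\cite{BeauvilleLaszlo95}) gives a $2$-divisible group on $X \setminus D$ that restricts to $G_U$ and to each $G_z$.
This is a uniformizing group.
$\Box$

We do not know whether the converse still holds when $X$ is not ordinary.

\section{The number of moduli}\label{moduli}

We assume in this section that $r$ is even, and we keep the notation $s = g-1+r/2$.
We denote by $\mathcal M_{g,r}$ the moduli stack of curves of type $(g,r)$ over $\overline{\mathbf F}_2$.

\begin{prop}\label{upper}
The curves that have a Serre--Tate structure modulo $4$ are the geometric points of a constructible subset of $\mathcal M_{g,r}$ of dimension at most $2g-2+r/2$.
\end{prop}

\textbf{Proof :}
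We first build a parameter space.
Consider the data consisting of a curve $(X,D,Z)$ of type $(g,r+s)$, an \'etale double covering $\pi : \widetilde X \to X$ and a point $\tilde x$ above each $x \in D$.
They form a stack that is \'etale and of finite type over $\mathcal M_{g,r+s}$.
We let $H$ be a scheme of finite type with an \'etale surjection onto this stack.
We write
$$
\widetilde D = \pi^{-1}(D), \qquad \widetilde Z = \pi^{-1}(Z), \qquad \Delta = \sum_{x \in D}(\tilde x - \iota\tilde x).
$$
For $m \geq 1$, line bundles on $\widetilde X$ with a trivialization along $m\widetilde Z$ are parametrized by a smooth separated group space $\Pic(\widetilde X, m\widetilde Z)$ over $H$ (\cite{BLR90}, chapter 8).
There is a norm map $\Nm : \Pic(\widetilde X, \widetilde Z) \to \Pic(X,Z)$.
In characteristic $2$, a trivialization of $\mathcal L$ along $\widetilde Z$ induces a trivialization of $\mathcal L^4$ along $3\widetilde Z$.
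We let $\mathcal N \subset \Pic(\widetilde X, \widetilde Z)$ be defined by the equations
$$
\Nm \mathcal L = \mathcal O \ \textrm{ in } \Pic(X,Z), \qquad \mathcal L^4 = \mathcal O(\Delta) \ \textrm{ in } \Pic(\widetilde X, 3\widetilde Z),
$$
and by the following open condition.
If $\ell_i$ are local generators of $\mathcal L$ that induce the trivialization, then the $\ell_i^4$ correspond to local generators $q_i$ of $\mathcal O(\Delta)$.
These are equal to $1$ along $3\widetilde Z$ and their ratios are fourth powers of units.
The forms $\dlog q_i$ therefore glue to a form $u$, and we require that $u$ be nonzero on each component of $\widetilde X$.
Counting degrees, we see that $\dv u = 2\widetilde Z - \widetilde D$.
The equations determine the degree of $\mathcal L$ on each component, so that $\mathcal N$ is of finite type.

A geometric point of $\mathcal N$ gives a function as in Lemma \ref{concrete}, namely the image in $\mathcal O(\Delta)$ of the fourth power of a rational generator of $\mathcal L$.
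Conversely, given such a function $q$, we can choose the points $\tilde x$ so that $\dv q = \Delta + 4A$.
We set $\mathcal L = \mathcal O(-A)$ and identify $\mathcal L^4$ with $\mathcal O(\Delta)$ by dividing by $q$.
We trivialize $\mathcal L$ along $\widetilde Z$ by the unique fourth root of the section $1$ of $\mathcal O(\Delta)$.
The third condition of the lemma gives the second equation.
The first condition gives a generator of $\Nm\mathcal L$, and this generator is compatible with the trivialization along $Z$ because fourth roots are unique.
The set that we consider is thus the image of $\mathcal N$.
It is now sufficient to show that the tangent spaces of $\mathcal N$ have dimension at most $g-1+s$.

We claim that the differential of $\mathcal N \to H$ is zero.
Take a point of $\mathcal N$ over $k[\epsilon]$, with functions $q_i$ on affine open subsets.
On each of them, choose a trivialization of the deformation of $(\widetilde X, \widetilde D, \widetilde Z)$.
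We can then write $q_i = \bar q_i(1 + \epsilon h_i)$, where $\bar q_i$ is the reduction of $q_i$ and $h_i$ is a section of $\mathcal O(-3\widetilde Z)$.
Changing the trivialization by a vector field $\xi$ adds $\langle \xi, u \rangle$ to $h_i$, and
$$
u : T_{\widetilde X}(-\widetilde D - \widetilde Z) \to \mathcal O(-3\widetilde Z)
$$
is an isomorphism.
There is therefore a unique trivialization for which $h_i = 0$.
The fourth power of a function is constant in $\epsilon$ for every trivialization.
It follows that these distinguished trivializations agree on overlaps, and the deformation of $(\widetilde X, \widetilde D, \widetilde Z)$ is trivial.
Now, we have an exact sequence
\begin{equation}\label{trace}
0 \to \mathcal O_X \to \pi_*\mathcal O_{\widetilde X} \stackrel{\mathrm{Tr}}{\longrightarrow} \mathcal O_X \to 0.
\end{equation}
Since $T_X(-D-Z)$ has negative degree, it shows that $\pi^*$ is injective on $H^1(X, T_X(-D-Z))$.
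This is the tangent space of $H$, and the claim follows.

Thus, the tangent space of $\mathcal N$ is contained in the kernel of
$$
\mathrm{Tr} : H^1(\widetilde X, \mathcal O(-\widetilde Z)) \to H^1(X, \mathcal O(-Z)).
$$
By (\ref{trace}) again, this kernel is $H^1(X, \mathcal O(-Z))$, whose dimension is $g-1+s = 2g-2+r/2$.
$\Box$

The bound is reached by Mumford curves (\cite{Mumford72}) assembled from copies of the base of Deuring's family.

\begin{prop}\label{lower}
There exists a curve $(X,D)$ of type $(g,r)$, with $X$ ordinary, that has a Serre--Tate structure modulo $4$ and whose point in $\mathcal M_{g,r}$ has a closure of dimension at least $2g-2+r/2$.
\end{prop}

\textbf{Proof :}
We choose a connected graph with $s$ vertices, all of valency four, with $r$ legs and with first Betti number $g$.
For instance, a chain of $s$ vertices leaves $2s+2 = 2g+r$ free half-edges, and we join $2g$ of them in pairs.
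The graph has $d := 2g-2+r/2$ edges.
Let $K$ be a complete algebraically closed non-archimedean field of characteristic $2$, with nonzero elements $\varpi_1, \ldots, \varpi_d$ whose absolute values are less than $1$ and multiplicatively independent.

On the projective line, the function
$$
\varphi = (1+z^3)/z^4
$$
has four simple zeros and a pole of order $4$ at the origin.
Its logarithmic differential vanishes only at the origin.
We take one copy of the analytic projective line over $K$ for each vertex, and match the four zeros of $\varphi$ with the four half-edges.
The function $\varphi$ identifies the residue disc of each zero with the open unit disc.
For the $i$-th edge, we remove the subset $|\varphi| \leq |\varpi_i|$ from the two corresponding discs, and we glue the two remaining annuli by $\varphi\varphi' = \varpi_i$.
We obtain a smooth proper rigid curve, and hence an algebraic curve $X$ (see \cite{FresnelPut04}).
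We let $D$ be the set of zeros that correspond to the legs.
The stable model of $(X,D)$ has rational components, its dual graph is the given one, and its nodes have equations $\varphi\varphi' = \varpi_i$.
In particular, $X$ has genus $g$ and its Jacobian is the quotient of $\mathbf G_m^g$ by a lattice.
The Jacobian thus has $2^g$ points killed by $2$, and $X$ is ordinary.

We define $\widetilde X$ by taking two copies of each piece, marked with the signs $+$ and $-$, and by glueing opposite signs along each edge.
We use the function $\varphi$ on the pieces of sign $+$ and $\varphi^{-1}$ on the others.
On overlaps, these functions differ by the constants $\varpi_i^{\pm1}$.
The line bundle with transition constants $\varpi_i^{\pm1/4}$ is algebraic and has a rational generator.
It follows that there exists a rational function $q$ on $\widetilde X$ that is, on each piece, the product of $\varphi^{\pm1}$ and of the fourth power of a meromorphic function.
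This function satisfies the three conditions of Lemma \ref{concrete}.

Finally, assume that $(X,D)$ is defined over an algebraically closed subfield $K_0$ of $K$.
Its stable model is then defined over the valuation ring of $K_0$, and so each $|\varpi_i|$ belongs to $|K_0^\times|$.
Elements with multiplicatively independent absolute values are algebraically independent over $\overline{\mathbf F}_2$.
The transcendence degree of $K_0$ is therefore at least $d$.
$\Box$

\begin{thm}\label{dimth}
Let $2g-2+r > 0$ and consider curves of type $(g,r)$ in characteristic $2$.
\begin{enumerate}
\item If $r$ is odd, no curve is uniformizable.
\item If $r$ is even, all uniformizable curves lie in a closed substack of $\mathcal M_{g,r}$ of dimension $2g-2+r/2$, and hence of codimension $g-1+r/2 > 0$.
\item If $r$ is even, the uniformizable curves with $X$ ordinary form a nonempty constructible subset of $\mathcal M_{g,r}$ of dimension exactly $2g-2+r/2$.
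Those defined over $\overline{\mathbf F}_2$ are dense in it.
\end{enumerate}
\end{thm}

\textbf{Proof :}
The parity of $r$ was observed after Corollary \ref{necessary}.
The rest follows from Theorem \ref{mainth} and Propositions \ref{upper} and \ref{lower}.
$\Box$

\section{Complements}

\subsection{Lifting to characteristic zero}

Assume that $r = 0$.
Theorem 1.2 of \cite{Xia13}, which rests on the deformation theory of \cite{Illusie85}, states that if $G$ is a uniformizing group on $X$, then there is a unique lifting of $X$ to $W$ to which $G$ lifts, and that the lifting of $G$ is unique too.
We obtain the following form of the uniformization theorem at the prime $2$.

\begin{cor}
Let $X$ be an ordinary curve of genus $g \geq 2$ over $k$.
Then $X$ has a smooth proper lifting to $W$ that carries a $2$-divisible group of height $2$ and dimension $1$ with invertible Kodaira--Spencer map if and only if $X$ has a Serre--Tate structure modulo $4$.
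These curves form a constructible subset of $\mathcal M_g$ of dimension $2g-2$.
\end{cor}

The Tate module of the lifted group is a representation of the fundamental group of the generic fiber in $\mathrm{GL}_2(\mathbf Z_2)$.

\textbf{Warning} : We do not claim that the lifting is canonical.
The endomorphism used in Lemma \ref{approx} may have a nontrivial kernel, and the construction then involves a choice at each level.

\subsection{Twists}\label{twists}

Mochizuki's theory is about projective bundles, and its $p$-divisible group is defined only up to a twist.
This does not help when $p = 2$.
Suppose that we are given groups $G_i$ that satisfy the conditions of Definition \ref{unif} on the members of an \'etale covering of $X$.
Assume only that, on each component of an overlap, $G_i$ and $G_j$ become isomorphic over a separable closure of the function field.
This allows any twist by a character.
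The sheaf $\mathcal M/4$ injects into its geometric generic stalk, because a fourth root that is separable over a field already belongs to it.
The lines $\mathcal Q_2(G_i)$ therefore agree on overlaps, and so do the supersingular loci, which are the zeros of $u$.
They define a Serre--Tate structure modulo $4$ on $(X,D)$.
Theorems \ref{mainth} and \ref{dimth} thus remain true with this weaker notion of uniformization.

\subsection{Four points on the line}

For $(g,r) = (0,4)$, the set $Z$ is a single point, which we put at infinity, and the double covering is split.
Write $D = \{a_1, \ldots, a_4\}$ and let $t$ be the inverse of the coordinate.
The criterion asks for signs $e_i = \pm1$, with sum divisible by $4$, such that
$$
\prod_{i=1}^4 (1 + a_it)^{e_i} \equiv 1 \mod t^3.
$$
With two signs of each kind, the points could not be distinct.
With equal signs, the $a_i$ are the roots of a polynomial $T^4 + cT + c'$, and $D$ is an affine transform of $\mathbf F_4$.
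Thus $(\mathbf P^1, \mathbf F_4)$, the base of Deuring's family, is the only uniformizable curve of this type.

\subsection{Comparison with odd primes}

For odd $p$, the constructions of \cite{Mochizuki96} and \cite{LSYZ19} rest on an ordinariness condition.
In dual form, it says that the map $\omega \mapsto C(h\omega)$ is bijective on the space of quadratic differentials with at most simple poles on $D$, where $h$ is the square Hasse invariant.
When $p = 2$, the form $u$ takes the place of $h$, and the map is
$$
\omega \mapsto u\,C(\omega/u).
$$
Here, $\omega/u$ runs through $H^0(X, \Omega^1(2Z))$, which has dimension $g-1+2s$.
The Cartier operator sends this space into $H^0(X, \Omega^1(Z))$, which has dimension $g-1+s$.
The kernel has therefore dimension at least $s$, and the condition is never satisfied.
One could then expect $s$ new conditions on the curve at each level.
Theorem \ref{mainth} shows that, for an ordinary curve, only those of level $2$ remain.

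\end{document}
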